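\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Pn}{{\mathcal P}}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Fisher--Hartwig Asymptotics for Arbitrary Szeg\H{o} Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the Fisher--Hartwig formula relative to an arbitrary Szeg\H{o} measure, assuming only a Dini condition at the singular points. This condition holds almost everywhere if the Verblunsky coefficients obey $\sum |\alpha_n|^2 \log n < \infty$, and the logarithm is optimal. For root singularities at almost every location, the formula holds along a sequence of density one with no condition beyond Szeg\H{o}'s.
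\end{abstract}

\maketitle

\section{Introduction}

Let $d\mu = w\,dm + d\mu_{\rm s}$ be a finite positive measure on $\partial\D$, where $m$ is normalized arc length and $\mu_{\rm s}$ is singular. We assume throughout that $\mu$ is a \textit{Szeg\H{o} measure}, that is, $\log w \in L^1(m)$. Equivalently, its Verblunsky coefficients $\alpha_n$ are square summable. Put
$$
S(z) = \exp\Big( \frac12 \int \frac{\xi+z}{\xi-z} \log w(\xi) \, dm(\xi) \Big), \qquad \G = S(0)^2, \qquad \ell(z) = \log \frac{S(z)}{S(0)}.
$$
The Toeplitz determinants $D_n(\mu) = \det \big(\int \xi^{j-k} d\mu\big)_{0 \le j,k < n}$ obey
\begin{equation}\label{toep}
\log \frac{D_n(\mu)}{\G^n} = \sum_{j=0}^\infty \min(j+1,n) \log \frac{1}{1-|\alpha_j|^2}.
\end{equation}
See \cite{simon} for background on orthogonal polynomials on the unit circle.

The strong Szeg\H{o} theorem, in the form due to Golinskii and Ibragimov \cite{gi}, says that \eqref{toep} is bounded if and only if
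\begin{equation}\label{ibr}
\mu_{\rm s} = 0 \quad \text{and} \quad \mathcal{E} := \sum_{k \ge 1} k \, |\widehat{\log w}(k)|^2 < \infty,
\end{equation}
and that its limit is then $\mathcal E$. In the next regime, \eqref{toep} is $O(\log n)$, or equivalently $\sum_{j \le n} (j+1)|\alpha_j|^2 = O(\log n)$. For such Coulomb-type decay, Simon \cite[Theorem~10.12.7]{simon} showed that there are only finitely many mass points, and Damanik \cite{d} showed that there is no singular continuous part.

The basic examples of Coulomb-type decay come from Fisher--Hartwig singularities. Given distinct points $\zeta_1,\ldots,\zeta_J \in \partial\D$, let
\begin{equation}\label{fh}
g(\xi) = \prod_{j=1}^J (1-\bar\zeta_j \xi)^{a_j+\beta_j} (1-\zeta_j \bar\xi)^{a_j-\beta_j}, \qquad a_j > -\tfrac12, \quad |\Re \beta_j| < \tfrac12.
\end{equation}
This function has a root singularity $|\xi-\zeta_j|^{2a_j}$ and a jump at $\zeta_j$. It is positive when the $\beta_j$ are imaginary. Writing $D_n(g) = D_n(g\,dm)$, one has
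\begin{equation}\label{pure}
D_n(g) = (C_g + o(1)) \, n^{\Omega}, \qquad \Omega = \sum_j (a_j^2 - \beta_j^2),
\end{equation}
where $C_g \neq 0$ is explicit in terms of the Barnes $G$-function \cite{e,dik}.

We are interested in the effect of such singularities on a given measure. With $z_{j,n} = (1-\frac1n)\zeta_j$, define
$$
Z_n = \frac{D_n(g\mu)}{D_n(g) D_n(\mu)} \exp \sum_{j=1}^J \Big[ (a_j-\beta_j)\, \ell(z_{j,n}) + (a_j+\beta_j)\, \overline{\ell(z_{j,n})} \Big].
$$
For smooth positive weights, the formula conjectured by Fisher and Hartwig \cite{fh} is the statement $Z_n \to 1$. It was proved in increasing generality by Widom \cite{w}, Basor \cite{b}, B\"ottcher--Silbermann \cite{bs}, Ehrhardt \cite{e}, and Deift--Its--Krasovsky \cite{dik,dik2}. All of these results require more of $\mu$ than \eqref{ibr}. On the other hand, when $J = a_1 = 1$ and $\beta_1 = 0$, the statement $Z_n \to 1$ is the theorem of M\'at\'e, Nevai, and Totik \cite{mnt} on Christoffel functions. That theorem holds for every Szeg\H{o} measure at almost every point. This suggests asking whether smoothness plays any role in the Fisher--Hartwig formula.

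To answer this, we use the entropy function of Bessonov and Denisov \cite{bd},
$$
\K(z) = \log \int P_z \, d\mu - \int P_z \log w \, dm \ge 0, \qquad P_z(\xi) = \frac{1-|z|^2}{|\xi-z|^2}.
$$
We call $\zeta \in \partial\D$ \textit{regular} if $\K(r\zeta) \to 0$ as $r \uparrow 1$. By Fatou's theorem, almost every point is regular. We call $\zeta$ a \textit{Dini point} if
$$
\int_0^1 \K(r\zeta) \frac{dr}{1-r} < \infty.
$$
This condition is local and weak. For example, it holds if $\mu$ is given near $\zeta$ by a weight with $w(\zeta) > 0$ and $|w(\xi)-w(\zeta)| \le C |\log |\xi-\zeta||^{-p}$ for some $p > \frac12$.

\begin{theorem}\label{main}
Let $\mu$ be a Szeg\H{o} measure and let $g$ be as in \eqref{fh}. If $\zeta_1,\ldots,\zeta_J$ are Dini points, then $Z_n \to 1$.
\end{theorem}

Away from the $\zeta_j$, the weight may be nowhere continuous and the singular part is arbitrary. In particular, \eqref{toep} may grow almost linearly, and neither $D_n(\mu)$ nor $D_n(g\mu)$ need have simple asymptotics. For root singularities, the Dini condition can be removed at the cost of averaging.

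\begin{theorem}\label{mean}
Let $\mu$ be a Szeg\H{o} measure and let all $\beta_j = 0$. If $\zeta_1,\ldots,\zeta_J$ are regular, then $\frac1N \sum_{n \le N} |\log Z_n| \to 0$. In particular, $Z_n \to 1$ along a sequence of density one.
\end{theorem}

In contrast with the M\'at\'e--Nevai--Totik theorem, the averaging cannot be omitted. The next result determines the threshold.

\begin{theorem}\label{sharp}
{\rm (a)} If $\sum |\alpha_n|^2 \log (n+2) < \infty$, then almost every point is a Dini point. Hence $Z_n \to 1$ for almost every choice of $\zeta_1,\ldots,\zeta_J$ and all $a_j, \beta_j$ as in \eqref{fh}.

{\rm (b)} Let $a > -\frac12$ with $2a \notin \Z$, and let $\phi$ be positive and nondecreasing with $\phi(n) = o(\log n)$. There is a continuous, strictly positive weight with $\sum |\alpha_n|^2 \phi(n) < \infty$ such that, for almost every $\zeta$, the symbol $g = |\xi-\zeta|^{2a}$ has $\liminf Z_n = 0$.
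\end{theorem}

Part (a) covers all measures with Coulomb-type decay. We also obtain the formula in its classical form under exactly the Golinskii--Ibragimov condition.

\begin{coro}\label{gicor}
If \eqref{ibr} holds, then for every $g$ as in \eqref{fh},
$$
D_n(g\mu) = (C_g e^{\mathcal E} + o(1)) \, \G^n n^\Omega \exp \Big( - \sum_j \big[ (a_j-\beta_j) \ell(z_{j,n}) + (a_j+\beta_j) \overline{\ell(z_{j,n})} \big] \Big).
$$
Conversely, suppose that all $\beta_j = 0$, the $\zeta_j$ are regular, and $\log|S|$ is bounded on the radii ending at them. If $D_n(g\mu) = O(\G^n n^\Omega)$, then \eqref{ibr} holds.
\end{coro}

We do not treat complex $a_j$ or the range $|\Re\beta_j| \ge \frac12$.

As in \cite{dik2}, we differentiate $\log D_n$ in the parameters. There is no Riemann--Hilbert analysis, however. Section~2 collects facts about $\K$. In Section~3 we prove an identity for the Cauchy transform of the Christoffel--Darboux density. Its remainder is \textit{quadratic} in a polynomial approximation error, and this lets us sum over all scales between $1/n$ and $1$. Section~4 treats the scale $1/n$, and Section~5 proves Theorems~\ref{main} and~\ref{mean}. The remaining results are proved in Section~6.

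\section{The Entropy Function}

We set $1/S = 0$ almost everywhere with respect to $\mu_{\rm s}$. Expanding the square and using $w = |S|^2$ gives
\begin{equation}\label{ent1}
e^{\K(z)} - 1 = \int P_z \Big| \frac{1}{S(z)} - \frac1S \Big|^2 d\mu = \int P_z \Big| \frac{S}{S(z)} - 1 \Big|^2 dm + \int \frac{P_z \, d\mu_{\rm s}}{|S(z)|^2}.
\end{equation}
Move $z$ to the origin by a M\"obius map and keep only the first Taylor coefficient. This yields
\begin{equation}\label{ent2}
(1-|z|^2)^2 |\ell'(z)|^2 \le e^{\K(z)} - 1.
\end{equation}
Minimizing over $c$ shows that
\begin{equation}\label{ent3}
\K(z) = \min_{c > 0} \int P_z \Big[ \Big( \frac wc - 1 - \log \frac wc \Big) dm + \frac{d\mu_{\rm s}}{c} \Big].
\end{equation}
Thus $\K$ is a minimum of nonnegative harmonic functions and obeys Harnack's inequality. In particular, Dini points are regular. The example preceding Theorem~\ref{main} follows from \eqref{ent3} with $c = w(\zeta)$, because $\int_0^1 P_{r\zeta}(\xi) \frac{dr}{1-r} \lesssim |\xi-\zeta|^{-1}$.

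Let $\zeta$ be regular. For $v,y \in (0,1]$, write $s(y) = |S((1-y)\zeta)|^2$ and $\langle v,y \rangle = \min(v/y, y/v)$. By \eqref{ent2}, $y\,\ell'((1-y)\zeta) \to 0$ as $y \to 0$. Hence, for every $\varepsilon > 0$,
\begin{equation}\label{slow}
s(v) \le C_\varepsilon \langle v,y \rangle^{-\varepsilon} s(y), \qquad \mu(\{ |\xi-\zeta| \le v \}) \le C v \, s(v).
\end{equation}
The second bound uses $\int P_z \, d\mu = e^{\K(z)} |S(z)|^2$. It follows that $|\xi-\zeta|^{-\sigma} \in L^1(\mu)$ for all $\sigma < 1$, so $g\mu$ is finite. Finally, with $z = (1-y)\zeta$ and $y \to 0$,
\begin{equation}\label{leb}
\int P_z \Big[ \Big| \frac{w}{s(y)} - 1 \Big| dm + \Big| \log \frac{w}{s(y)} \Big| dm + \frac{d\mu_{\rm s}}{s(y)} \Big] \to 0.
\end{equation}
The first and third terms are controlled by \eqref{ent1}. For the second, note that $\log (w/s(y))$ has mean zero with respect to $P_z\,dm$, and its positive part is at most $|w/s(y) - 1|$.

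\section{The Cauchy Transform of the Christoffel--Darboux Density}

In Sections~3--5, the points $\zeta_j$ are regular. Let
$$
F = \prod_j (1-\bar\zeta_j z)^{a_j+\beta_j}, \qquad \tilde F = \prod_j (1-\bar\zeta_j z)^{a_j-\bar\beta_j}, \qquad F_0 = \prod_j (1-\bar\zeta_j z)^{a_j}.
$$
Then $g = F \overline{\tilde F} = u |F_0|^2$, where $u$ and $1/u$ are bounded. Conjugating $g$ replaces $\beta_j$ by $-\bar\beta_j$ and interchanges $F$ and $\tilde F$. The functions $(F/F_0)^{\pm1}$ and $(\tilde F/F_0)^{\pm1}$ belong to $H^2$.

Put $\nu = g\mu$, $\nu_0 = |F_0|^2 \mu$, and $[f,h] = \int f \bar h \, d\nu$. Norms and distances are taken in $L^2(\nu_0)$. Let $\Pn_n$ be the space of polynomials of degree less than $n$, and let $T_n$ be the compression of multiplication by $u$ to $\Pn_n$. By Szeg\H{o}'s theory \cite[Section~2.5]{simon}, the closure of the polynomials is
$$
\mathcal H = (F_0 S)^{-1} H^2 \oplus L^2(\nu_{0,{\rm s}}).
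$$

The first lemma is a weighted version of the classical stability argument for finite sections of Toeplitz operators; compare \cite{bsbook}.

\begin{lemma}\label{stab}
$T_n$ is invertible for large $n$, and $\limsup \|T_n^{-1}\| < \infty$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are unit vectors $p_n \in \Pn_n$ with $T_n p_n \to 0$. Any weak limit $f \in \mathcal H$ satisfies $uf \perp \mathcal H$. Thus its singular component vanishes, and $h = F_0 S f \in H^2$ obeys $uh \in \overline{H^2_0}$. Then
$$
(F/F_0) h = uh \, \overline{(F_0/\tilde F)} \in H^1 \cap \overline{H^1_0} = \{0\}.
$$
So $p_n \to 0$ weakly. The same argument, with $\bar u$ in place of $u$, applies to the reversed polynomials $\xi^{n-1} \overline{p_n}$.

Taylor coefficients are bounded functionals on $\mathcal H$. Therefore any fixed number of the lowest and highest coefficients of $p_n$ tend to zero. It follows that $\dist(\chi p_n, \Pn_n) \to 0$ for every Laurent polynomial $\chi$, and hence for every continuous $\chi$. Consequently $\int u \bar\chi |p_n|^2 d\nu_0 \to 0$. But the jumps of $\arg u$ have size $2\pi|\Re\beta_j| < \pi$, so there is a continuous $\chi$ with $\Re (u\bar\chi) \ge c > 0$. This is a contradiction.
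\end{proof}

We let the parameters vary in one of two families:
\begin{itemize}
\item[(P)] they are $(ta_j, t\beta_j)$, $0 \le t \le 1$, with fixed $a_j$ and fixed imaginary $\beta_j$;
\item[(C)] the $a_j$ are fixed, and $(\beta_j)$ ranges over a compact subset of $\{|\Re\beta_j| < \frac12\}$.
\end{itemize}
All constants will be uniform over the family, and $n$ will be large. The bound on $T_n^{-1}$ is uniform: in (P) because $u \ge c > 0$, and in (C) by compactness, since $u \in L^\infty$ depends continuously on the $\beta_j$.

Choose bases $p_i, q_i$ of $\Pn_n$ with $[p_i,q_l] = \delta_{il}$, and let $K_n(\xi,z) = \sum p_i(\xi) \overline{q_i(z)}$. When $g > 0$, this is the Christoffel--Darboux kernel of $\nu$. We abbreviate $K_n(\xi,\xi)$ by $K_n$ in integrals. By Jacobi's formula, for any parameter on which $g$ depends,
\begin{equation}\label{diff}
\partial \log D_n(\nu) = \int (\partial \log g) \, K_n \, d\nu.
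\end{equation}
We therefore study
$$
W_n(z) = \int \log(1 - z\bar\xi) \, K_n \, d\nu, \qquad |z| \le 1.
$$

Fix $z \in \D$ and let $b_z(\xi) = (\xi-z)/(1-\bar z\xi)$. Put $k = K_n(\cdot,z)$ and $\tilde k = \overline{K_n(z,\cdot)}$. For $p \in \Pn_n$, we have $[k,p] = \overline{p(z)}$ and $[p,\tilde k] = p(z)$. By Cauchy's formula, the functions
$$
k_\infty = \frac{1}{(1-\bar z\xi) \, FS \; \overline{(\tilde F S)(z)}}, \qquad \tilde k_\infty = \frac{1}{(1-\bar z\xi) \, \tilde FS \; \overline{(F S)(z)}}
$$
have the same two properties for all polynomials. They belong to $\mathcal H$. Let $e = k_\infty - k$ and $\tilde e = \tilde k_\infty - \tilde k$. Then $e$ and $\tilde e$ are orthogonal to $\Pn_n$ with respect to $[\cdot,\cdot]$, on the respective sides. The bound on $T_n^{-1}$ therefore gives
\begin{equation}\label{cea}
\|e\| \lesssim \dist(k_\infty, \Pn_n), \qquad \|\tilde e\| \lesssim \dist(\tilde k_\infty, \Pn_n).
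\end{equation}
Expanding $[e,\tilde e]$ shows that $k_\infty(z) - k(z) = [e,\tilde e]$.

\begin{lemma}\label{ident}
If $k(z) \neq 0$, then
\begin{align}
W_n'(z) & = \frac{k'(z)}{k(z)} - \frac{\bar z}{1-|z|^2} - \frac{[\bar b_z k, \tilde k]}{(1-|z|^2) k(z)} \label{id1} \\
& = - \frac{(FS)'(z)}{(FS)(z)} - \frac{[\bar b_z e, \tilde e]}{(1-|z|^2) k(z)}. \label{id2}
\end{align}
\end{lemma}

\begin{proof}
We have $-W_n'(z) = \sum_i [p_i/(\xi-z), q_i]$. Split
$$
\frac{p_i}{\xi-z} = \frac{p_i - p_i(z)}{\xi-z} - \frac{p_i(z)}{k(z)} \cdot \frac{k - k(z)}{\xi-z} + \frac{p_i(z)}{k(z)} \cdot \frac{k}{\xi-z}.
$$
The first term contributes the trace of an operator on $\Pn_n$ that lowers degrees, which is zero. The second contributes $-k'(z)/k(z)$, and the third $[k/(\xi-z), \tilde k]/k(z)$. Since $(\xi-z)^{-1} = (\bar z + \bar b_z)/(1-|z|^2)$ on $\partial\D$, this proves \eqref{id1}.

By Cauchy's formula, $[\bar b_z k_\infty, h] = \overline{b_z(z) h(z)} = 0$ for $h = \tilde k$ and $h = \tilde k_\infty$. Hence $[\bar b_z k, \tilde k] = [\bar b_z k, \tilde k_\infty] + [\bar b_z e, \tilde e]$. Since $FS \in H^1$,
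\begin{align*}
[\bar b_z k, \tilde k_\infty] & = \frac{1}{(FS)(z)} \oint \frac{(1-\bar z\xi) \, k F S}{(\xi-z)^2} \frac{d\xi}{2\pi i} \\
& = (1-|z|^2) \Big( k'(z) + k(z) \frac{(FS)'(z)}{(FS)(z)} \Big) - \bar z k(z).
\end{align*}
Substituting this in \eqref{id1} gives \eqref{id2}.
\end{proof}

It remains to estimate the distances in \eqref{cea}. Choose $\sigma \in [0,1)$ that is at least $2|\Re\beta_i|$ and $-2a_i$ for all $i$, throughout the family. Let $\kappa = (1-\sigma)/4$. Fix one of the singular points, $\zeta = \zeta_j$, and set
$$
\K^*(y) = y^\kappa + \int_0^1 \K((1-v)\zeta) \, \langle v,y \rangle^\kappa \, \frac{dv}{v}.
$$
Then $\K^*$ is bounded and $\K^*(y) \to 0$ as $y \to 0$. If $\zeta$ is a Dini point, then also $\int_0^1 \K^*(y) \, dy/y < \infty$.

\begin{lemma}\label{approx}
For $z = (1-y)\zeta$ with $1/n \le y \le 1$,
$$
\dist(k_\infty, \Pn_n)^2 + \dist(\tilde k_\infty, \Pn_n)^2 \lesssim |k_\infty(z)| \big( \K^*(y) + (ny)^{-\kappa} \big).
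$$
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $k_\infty$. Let $\delta = (y/n)^{1/2}$ and
$$
\psi(\xi) = \frac{1}{(1-\bar z\xi) F((1-\delta)\xi)}.
$$
This is a product of powers of factors $1 - \bar\lambda\xi$ with $|\lambda| \le 1-\delta$. Hence $|\psi(\xi')/\psi(\xi) - 1| \le (1+|\xi-\xi'|/\delta)^C - 1$ on $\partial\D$. Take $\theta \in C_c^\infty(-1,1)$ with $\theta(0) = 1$, and let $p = \sum_l \theta(l/n) \hat\psi(l) \xi^l \in \Pn_n$. Then $p(\xi) = \int_\R \psi(\xi e^{ix/n}) V(x)\,dx$ for a fixed Schwartz function $V$ of integral one. Thus $|p/\psi - 1| \lesssim 1/(n\delta) = \delta/y$ on $\partial\D$.

Write functions on the circle in the form
$$
f = \frac{h}{(1-\bar z\xi) \, F \; \overline{\tilde F(z)} \, |S(z)|^2}.
$$
Then
$$
\|f\|^2 \lesssim |k_\infty(z)| \int |h|^2 \rho \, \frac{P_z \, d\mu}{s(y)}, \qquad \rho = y^{2\Re\beta_j} \prod_i |\xi-\zeta_i|^{-2\Re\beta_i}.
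$$
The function $k_\infty$ corresponds to $h_1$, and a constant multiple of $p$ to $h_2$, where
$$
h_1 = \frac{S(z)}{S}, \qquad h_2 = \frac{F(\xi)}{F((1-\delta)\xi)} \big( 1 + O(\delta/y) \big).
$$
It suffices to estimate the integral for $h = h_1 - 1$ and $h = h_2 - 1$. We use \eqref{slow} with $\varepsilon = \kappa$.

Outside a small fixed arc about $\zeta$ we have $P_z \lesssim y$. Also $s(y)^{\pm1} \lesssim y^{-\kappa}$ and $|h_1|^2 d\mu = s(y)\,dm$. Near $\zeta_i$,
$$
(1 + |h_2|^2) \, |\xi-\zeta_i|^{-2\Re\beta_i} \lesssim |\xi-\zeta_i|^{-\sigma},
$$
which is integrable for both $\mu$ and $m$. So this region contributes $O(y^{1-\sigma-2\kappa}) = O(y^{2\kappa})$.

Divide the arc into the sets $A_v = \{ v/2 < |\xi-\zeta| \le v \}$ with $v$ dyadic. On $A_v$,
\begin{equation}\label{ann}
\rho P_z \lesssim v^{-1} (v/y)^{-2\Re\beta_j} \langle v,y \rangle \le v^{-1} \langle v,y \rangle^{4\kappa}.
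\end{equation}
Let $z_v = (1-v)\zeta$. By \eqref{ent1} at $z_v$ and \eqref{slow},
$$
\frac1v \int_{A_v} |h_1 - 1|^2 \frac{d\mu}{s(y)} \lesssim \K(z_v) + \Big| \frac{S(z_v)}{S(z)} - 1 \Big|^2.
$$
By \eqref{ent2}, \eqref{slow}, and Cauchy--Schwarz, the last term is
$$
\lesssim \langle v,y \rangle^{-2\kappa} \Big| \int_v^y \K(z_\tau) \frac{d\tau}{\tau} \Big|.
$$
Multiply by $\langle v,y \rangle^{4\kappa}$ and sum over $v$, using Harnack's inequality for the term $\K(z_v)$. The result is $O(\K^*(y))$.

For $h_2$ and $v \ge \delta$, we have $|h_2 - 1| \lesssim \delta/v + \delta/y$ on $A_v$. So $A_v$ contributes $O\big((\delta/v + \delta/y)^2 \langle v,y \rangle^{3\kappa}\big)$. For $v < \delta$, we have $|h_2-1|^2 \lesssim 1 + (v/\delta)^{2a_j + 2\Re\beta_j}$. By the first bound in \eqref{ann}, $A_v$ then contributes $O((v/y)^{3\kappa})$. The total is $O((\delta/y)^{3\kappa})$, which is $O((ny)^{-\kappa})$.
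\end{proof}

Define $\Delta_n(z) = \|e\| \, \|\tilde e\| / |k(z)|$.

\begin{prop}\label{meso}
For each fixed $z \in \D$ and each member of the family, $\Delta_n(z) \to 0$. There is $R_0 \ge 1$ such that for large $n$ and $z = (1-y)\zeta$ with $R_0/n \le y \le 1$,
\begin{equation}\label{key}
y \, \Big| W_n'(z) + \frac{F'(z)}{F(z)} + \ell'(z) \Big| \lesssim \Delta_n(z) \lesssim \K^*(y) + (ny)^{-\kappa}.
\end{equation}
\end{prop}

\begin{proof}
The first claim follows from \eqref{cea}, and the first inequality from \eqref{id2}. If $y \le y_0$ and $ny \ge R_0$, with $y_0$ small and $R_0$ large, then Lemma~\ref{approx} gives $|k(z)| \ge |k_\infty(z)|/2$, and the second inequality follows.

For $y \ge y_0$ we only need $\Delta_n \lesssim 1$. In (P), this holds because $k(z) \ge 1/\nu(\partial\D)$. In (C), $k_\infty$ and $\tilde k_\infty$ range over a compact subset of $\mathcal H$, so $e, \tilde e \to 0$ uniformly.
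\end{proof}

\section{The Scale $1/n$}

We first show that at distance $O(1/n)$ from $\zeta$, the measure $K_n \, d\nu$ is asymptotically independent of $\mu$. The argument adapts that of \cite{mnt}. For related results at power-type singularities, see \cite{dt,elw}.

Consider the family (P). Let $\gamma$ be the exponent of $1 - \bar\zeta z$ in $F$, let $a = \Re\gamma$, and put $\omega(x) = |(-ix)^\gamma|^2$. Use the coordinate $\xi = \zeta e^{ix/n}$, $|x| \le \pi n$. Let $A$ be the value at $\zeta$ of the factors of $g$ that belong to the other singular points. Set
$$
\lambda_n = \frac{A \, s(1/n)}{2\pi n^{1+2a}}, \qquad \Lambda_n(x) = \lambda_n K_n(\xi,\xi),
$$
and let $\nu_n$ be the measure $\nu/\lambda_n$ in the coordinate $x$. By \eqref{slow},
\begin{equation}\label{tight}
\nu_n([-T,T]) \lesssim T^\kappa \quad (T \le 1), \qquad \nu_n([-T,T]) \lesssim T^C \quad (T \ge 1).
\end{equation}
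Together with \eqref{leb}, this shows that $\nu_n \to \omega\,dx$ in total variation on bounded sets.

\begin{lemma}\label{local}
The functions $\Lambda_n$ are bounded on bounded sets, uniformly in the family. They converge pointwise to a function that depends only on $\gamma$.
\end{lemma}

\begin{proof}
We have $\Lambda_n(x) = \sup |f(x)|^2$, the supremum being over $f(x) = p(\zeta e^{ix/n})$ with $p \in \Pn_n$ and $\int |f|^2 d\nu_n \le 1$. Let $\Lambda(x)$ be the supremum of $|f(x)|^2$ over entire $f$ with $\int_\R |f|^2 \omega \, dx \le 1$ that obey a bound
\begin{equation}\label{pw}
|f(x)| \le C (1+|x|)^C e^{\max(0,-\Im x)}.
\end{equation}
We show that $\Lambda_n \to \Lambda$.

Let $f$ compete for $\Lambda_n$, and let $z = \zeta e^{ix/n}$ with $\Im x > 0$. Then $|f(x)|^2 \le \lambda_n k_\infty(z)$. Applying this to the reversed polynomial as well, we find that on any bounded set and for large $n$,
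$$
|f(x)|^2 + e^{-2\Im x} |f(\bar x)|^2 \le \frac{C e^{U_n(x)}}{|x|^{2a} \Im x}, \qquad U_n(x) = \int P_z \Big| \log \frac{w}{s(1/n)} \Big| dm.
$$
Here $C$ does not depend on the set. The function $U_n$ is nonnegative and harmonic in the upper half-plane, and $U_n(i) \to 0$ by \eqref{leb}. Hence $U_n \to 0$ in $L^1$ on bounded subsets of that half-plane.

The sub-mean value inequality for $\log|f|$ on disks of radius one now shows that the competitors are locally uniformly bounded in $\C$, and that their limits obey \eqref{pw}. The limits also satisfy $\int |f|^2 \omega \, dx \le 1$. Thus $\limsup \Lambda_n \le \Lambda$.

Conversely, let $f$ compete for $\Lambda$. By the Paley--Wiener theorem, its Fourier spectrum lies in $[0,1]$. Take a Schwartz function $\eta$ with $\eta(0) = 1$ and compact spectrum in $(0,1)$. Then $f_\varepsilon(x) = f((1-\varepsilon)x)\, \eta(\varepsilon x)$ is a Schwartz function with compact spectrum in $(0,1)$. As $\varepsilon \to 0$, we have $f_\varepsilon \to f$ pointwise and $\int |f_\varepsilon|^2 \omega \, dx \to \int |f|^2 \omega \, dx$.

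The periodization $\sum_l f_\varepsilon(x + 2\pi n l)$ has the form $p(\zeta e^{ix/n})$ with $p \in \Pn_n$. On $[-\pi n, \pi n]$ it differs from $f_\varepsilon$ by $O(n^{-M})$ for every $M$. By \eqref{tight}, its squared norm in $L^2(\nu_n)$ tends to $\int |f_\varepsilon|^2 \omega \, dx$. Thus $\liminf \Lambda_n \ge \Lambda$.
\end{proof}

Fix $R \ge R_0$ and let $r = 1 - R/n$. Consider the Taylor remainder
\begin{align*}
V_n & = W_n(\zeta) - W_n(r\zeta) - (1-r) \zeta W_n'(r\zeta) \\
& = \int \big( \log(1-q) + q \big) K_n \, d\nu, \qquad q = \frac{1-r}{\bar\zeta\xi - r}.
\end{align*}
Everything so far applies in particular to $\mu = m$. We mark the corresponding objects with a superscript $0$.

\begin{prop}\label{micro}
For fixed $R$, the numbers $V_n$ are uniformly bounded in both families. In {\rm (P)}, $V_n - V_n^0 \to 0$ for each $t$.
\end{prop}

\begin{proof}
Consider (P) first, and let $z = (1-T/n)\zeta$ with $R_0 \le T \le n$. By \eqref{key} and \eqref{ent2},
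$$
\int P_z K_n \, d\nu = n - 2 \Re \big( z W_n'(z) \big) \lesssim n.
$$
Since $P_z \gtrsim nT/x^2$ for $|x| \ge T$, this gives $\int_{|x| \ge T} x^{-2} \Lambda_n \, d\nu_n \lesssim 1/T$.

The function $\log(1-q) + q$ is $O_R(x^{-2})$ for $|x| \ge 1$ and $O_R(1 + |\log|x||)$ for $|x| \le 1$. Also, $q \to R/(R+ix)$. By Lemma~\ref{local} and \eqref{tight}, it follows that $\int |\log(1-q)+q| K_n \, d\nu$ is uniformly bounded, and that $V_n$ has a limit depending only on $R$ and $\gamma$.

In (C), we have $K_n(\xi,\xi) = \langle T_n^{-1} h, h \rangle$, where $h$ is the reproducing kernel of $\Pn_n \subset L^2(\nu_0)$ at $\xi$. So $|K_n(\xi,\xi)|$ is at most a constant times the corresponding kernel for $\nu_0$, and the bound just proved applies.
\end{proof}

\section{Proof of the Fisher--Hartwig Formula}

Let $E_n = W_n - W_n^0 + \ell$. Then $E_n(0) = 0$, and Proposition~\ref{meso} gives
\begin{equation}\label{eprime}
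y \, |E_n'(z)| \lesssim \Delta_n(z) + \Delta_n^0(z) \lesssim \K^*(y) + (ny)^{-\kappa}
\end{equation}
for $z = (1-y)\zeta$, $y \ge R_0/n$. Define
$$
X_{j,n} = W_n(\zeta_j) - W_n^0(\zeta_j) + \ell(z_{j,n}).
$$
Since $y\,\ell'((1-y)\zeta) \to 0$, the definition of $V_n$ and \eqref{eprime} yield
\begin{equation}\label{xn}
X_{j,n} = E_n(r\zeta) + V_n - V_n^0 + O(R^{-\kappa}) + o(1), \qquad \zeta = \zeta_j.
\end{equation}
The $O$-constant is independent of $R$, and for fixed $R$ the $o(1)$ term is uniform over the family. If the $\beta_j$ are imaginary, then integrating \eqref{diff} along (P), for both $\mu$ and $m$, gives
\begin{equation}\label{zn}
\log Z_n = 2 \Re \sum_j (a_j - \beta_j) \int_0^1 X_{j,n} \, dt.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that the $\beta_j$ are imaginary. By \eqref{eprime},
\begin{equation}\label{ebound}
|E_n(r\zeta)| \lesssim \int_{R/n}^1 \min \big\{ (\Delta_n + \Delta_n^0)((1-y)\zeta), \, \K^*(y) \big\} \frac{dy}{y} + R^{-\kappa}.
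\end{equation}
Since $\zeta$ is a Dini point, the integral is uniformly bounded, and it tends to zero by dominated convergence. Combining \eqref{xn}, \eqref{zn}, and Proposition~\ref{micro}, we get $\limsup |\log Z_n| \lesssim R^{-\kappa}$. Letting $R \to \infty$ settles this case.

Now fix the $a_j$. Let $B$ be a convex open neighborhood of $0$ in $\C^J$, invariant under $\beta \mapsto -\bar\beta$, whose closure is a compact subset of $\{|\Re\beta_j| < \frac12\}$. By Lemma~\ref{stab}, $\log Z_n$ is an analytic function of $\beta \in B$ for large $n$. By \eqref{diff},
$$
\partial_{\beta_j} \log Z_n(\beta) = \overline{X_{j,n}(-\bar\beta)} - X_{j,n}(\beta).
$$
The right side is uniformly bounded, by \eqref{xn}, \eqref{ebound}, and Proposition~\ref{micro} for the family (C) with $R = R_0$. Since $\log Z_n(0) \to 0$, the functions $\log Z_n$ form a normal family on $B$. Every limit vanishes on $B \cap (i\R)^J$, and hence identically.
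\end{proof}

\begin{proof}[Proof of Theorem~\ref{mean}]
We use (P) with $\beta_j = 0$. Only $\Re X_{j,n}$ enters \eqref{zn}. We have $\nu = \nu_0$, $\tilde k = k$, and $k_\infty(z) = (1 + \Delta_n(z)) K_n(z,z)$. Let $\epsilon_n(z) = [k, b_z k]/k(z)$. Then \eqref{id1} reads
$$
W_n'(z) = \partial_z \log \big( (1-|z|^2) K_n(z,z) \big) - \frac{\epsilon_n(z)}{1-|z|^2}.
$$
Integrating along the radius and taking real parts, we obtain
\begin{equation}\label{real}
2 \big| \Re \big( W_n + \log F + \ell \big)(r\zeta) \big| \le \Delta_n(0) + \Delta_n(r\zeta) + 2 \int_{R/n}^1 |\epsilon_n((1-y)\zeta)| \frac{dy}{y}.
\end{equation}

For $M \ge 1$, the function $b_z (1 - (\bar z\xi)^M) k$ belongs to $\Pn_{n+M}$ and vanishes at $z$. It is therefore orthogonal to $K_{n+M}(\cdot,z)$. Since $\|K_{n+M}(\cdot,z) - k\|^2 = K_{n+M}(z,z) - K_n(z,z)$, it follows that
$$
|\epsilon_n(z)| \le 2 \Big( \frac{K_{n+M}(z,z) - K_n(z,z)}{K_n(z,z)} \Big)^{1/2} + |z|^M.
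$$
Let $R \ge 2R_0$ and $z = (1-y)\zeta$ with $y \ge R/(2N)$. Then $\Delta_N(z) \lesssim 1$, and telescoping gives
$$
\sum_{N \le n < 2N} \frac{K_{n+M}(z,z) - K_n(z,z)}{K_n(z,z)} \le M \Delta_N(z) \lesssim M.
$$
With $M = \lceil (N/y)^{1/2} \rceil$, we get $\frac1N \sum_{N \le n < 2N} |\epsilon_n(z)| \lesssim (Ny)^{-1/4}$.

Hence the average of the integral in \eqref{real} over $N \le n < 2N$ is $O(R^{-1/4})$. The other two terms are $O(R^{-\kappa}) + o(1)$, boundedly in $t$. The same holds for $m$ in place of $\mu$. By \eqref{xn}, \eqref{zn}, and Proposition~\ref{micro},
$$
\limsup_{N \to \infty} \frac1N \sum_{N \le n < 2N} |\log Z_n| \lesssim R^{-\kappa}.
$$
Let $R \to \infty$ and sum over dyadic blocks.
\end{proof}

\section{The Logarithmic Threshold}

Let $\Phi_N$ and $\varphi_N$ be the monic and orthonormal polynomials of $\mu$. By Szeg\H{o}'s theorem,
\begin{equation}\label{tau}
\tau_N := \sum_{j \ge N} \log \frac{1}{1-|\alpha_j|^2} = \log \frac{\|\Phi_N\|_{L^2(\mu)}^2}{\G} = \log \min_{\deg p \le N, \, p(0) = 1} \frac1\G \int |p|^2 d\mu.
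\end{equation}

\begin{proof}[Proof of Theorem~\ref{sharp}{\rm (a)}]
Let $\K_N$ be the entropy function of the probability measure $|\varphi_N^*|^2 \mu$, whose Szeg\H{o} function is $\varphi_N^* S$. By Jensen's inequality, $\int \K_N(r\xi) \, dm(\xi) \le \tau_N$ for every $r$. Put $N(r) = \lfloor (1-r)^{-1/11} \rfloor$. Then
$$
\int \! \int_0^1 \K_{N(r)}(r\xi) \frac{dr}{1-r} \, dm(\xi) \lesssim \sum_{N \ge 1} \frac{\tau_N}{N} \lesssim \sum_j |\alpha_j|^2 \log(j+2) < \infty.
$$
So it suffices to show that $\K(r\zeta) \le \K_{N(r)}(r\zeta) + O(1/N(r))$ for almost every $\zeta$.

By the Borel--Cantelli lemma, almost every $\zeta$ is at distance at least $N^{-3}$ from the zeros of $\varphi_N^*$ for all large $N$. Let $N = N(r)$ and $z = r\zeta$. Then $|\varphi_N^*(\xi)/\varphi_N^*(z)| = 1 + O(1/N)$ for $|\xi-\zeta| \le N^{-5}$. The rest of the circle contributes $O((1-r)N^{10}) = O(1/N)$ to $\int P_z \, d\mu$, and this integral has a positive limit for almost every $\zeta$. Hence
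$$
\int P_z |\varphi_N^*|^2 d\mu \ge (1 - O(1/N)) \, |\varphi_N^*(z)|^2 \int P_z \, d\mu,
$$
which gives the required inequality.
\end{proof}

For part (b), fix $a$ and write $g_\zeta = |\xi-\zeta|^{2a}$. The failure of the formula comes from the correlation between $\Pn_N$ and $\xi^N \Pn_N$.

\begin{lemma}\label{hs}
There is $c > 0$, depending only on $a$, with the following property. Let $w_0$ be a trigonometric polynomial with $\frac14 \le w_0 \le 4$, let $\zeta \in \partial\D$, and let $Y$ be the compression of multiplication by $\xi^N$ to $\Pn_N \subset L^2(g_\zeta w_0 \, dm)$. Then $\|Y\|_{\rm HS}^2 \ge c \log N$ for all large $N$.
\end{lemma}

\begin{proof}
Suppose first that $0 < |a| < \frac12$. Compute the Gram determinant of orthonormal bases of $\Pn_N$ and $\xi^N \Pn_N$. By Theorem~\ref{main}, \eqref{pure}, and the strong Szeg\H{o} theorem,
$$
\det (1 - Y^*Y) = \frac{D_{2N}(g_\zeta w_0)}{D_N(g_\zeta w_0)^2} = N^{-a^2 + o(1)}.
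$$
The Riesz projection is bounded on $L^2(g_\zeta \, dm)$; see \cite{hs}. Thus $\|Y\| \le \vartheta < 1$, with $\vartheta$ depending only on $a$. Therefore $\|Y\|_{\rm HS}^2 \ge (1-\vartheta^2)(a^2 + o(1)) \log N$.

In general, $a = a_0 + l$ with $0 < |a_0| < \frac12$ and an integer $l \ge 0$. Note that $\|Y\|_{\rm HS}$ is the Hilbert--Schmidt norm of the product of the orthogonal projections onto $\Pn_N$ and $\xi^N \Pn_N$. Multiplication by $(\xi-\zeta)^l$ maps the space for $a$ isometrically to the space for $a_0$. It takes $\Pn_N$ to a subspace of codimension $l$ in $\Pn_{N+l}$. So the norms for $a$ and $a_0$ differ by $O(\sqrt l)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}{\rm (b)}]
Let $\omega_1, \omega_2, \ldots$ be independent and uniformly distributed on $\{\pm1, \pm i\}$. Put
$$
w_j = \prod_{i \le j} |1 + \omega_i \varepsilon_i \xi^{N_i}|^2, \qquad \varepsilon_j = \Big( \frac{j}{\log N_j} \Big)^{1/2}, \qquad w = \lim_{j \to \infty} w_j.
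$$
Starting from $N_0 = \varepsilon_0 = 1$, choose $N_j \ge 2N_{j-1}$ so large that the following hold:
\begin{itemize}
\item[(i)] $\varepsilon_j \le \varepsilon_{j-1}/(10 N_{j-1})$ and $\varepsilon_j^2 \phi(N_j^2) \le 2^{-j}$.
\item[(ii)] For $\zeta$ outside a set of measure $2^{-j}$, and for each of the finitely many possible $w_{j-1}$, the bound of Lemma~\ref{hs} holds at $N = N_j$, and $|\log Z_{N_j}| \le 1$ for the weight $w_{j-1}$.
\end{itemize}
Condition (ii) can be met by Lemma~\ref{hs} and Theorem~\ref{main}. By (i), $w$ is continuous, and $w$ and all $w_j$ lie between $\frac14$ and $4$. For such a weight $f$, $\log Z_n$ differs by $O(1)$ from
$$
Q_n(f) = \log \frac{D_n(g_\zeta f)}{D_n(g_\zeta) D_n(f)}.
$$

Let $\zeta$ be as in (ii), and write $N = N_j$ and $\varepsilon' = \varepsilon_j/(1+\varepsilon_j^2)$. Up to a constant factor, which does not affect $Q_N$, we have $w_j = w_{j-1}(1+h)$ with $h = \varepsilon' (\omega_j \xi^N + \bar\omega_j \bar\xi^N)$. Hence
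$$
Q_N(w_j) - Q_N(w_{j-1}) = \log\det(1+X) - \log\det(1+X^0),
$$
where $X$ and $X^0$ are the compressions of $h$ to $\Pn_N$ for the weights $g_\zeta w_{j-1}$ and $w_{j-1}$, respectively.

Since $w_{j-1}$ has degree at most $2N_{j-1}$, the operator $X^0$ has rank at most $4N_{j-1}$. Its norm is at most $2\varepsilon_j$, so $\log\det(1+X^0) = O(1)$ by (i).

Next, $X = \varepsilon'(\omega_j Y + \bar\omega_j Y^*)$ is self-adjoint with norm at most $\frac15$. For one of $\omega_j = 1, i$ we have $\|X\|_{\rm HS}^2 \ge 2 \varepsilon'^2 \|Y\|_{\rm HS}^2 \ge cj$. Changing the sign of $\omega_j$ if necessary, we also get $\tr X \le 0$. For this value of $\omega_j$,
$$
\log\det(1+X) \le \tr X - \tfrac14 \|X\|_{\rm HS}^2 \le -cj/4.
$$
Finally, $|Q_N(w) - Q_N(w_j)| \le 2N \|\log(w/w_j)\|_\infty = O(1)$ by (i).

Thus, given $\omega_1,\ldots,\omega_{j-1}$, there is a value of $\omega_j$ that forces $\log Z_{N_j} \le C - cj/4$ for the weight $w$. Almost every $\zeta$ satisfies (ii) for all large $j$. For such $\zeta$, the favorable value almost surely occurs infinitely often. By Fubini's theorem, there is a choice of $(\omega_j)$ with $\liminf Z_n = 0$ for almost every $\zeta$.

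It remains to estimate the Verblunsky coefficients. Here $S = \prod_i (1 + \omega_i \varepsilon_i z^{N_i})$ and $\G = 1$. For $j \ge 1$ and $N \ge N_j^2$, let $l = \lfloor N/(2N_j) \rfloor$, and use in \eqref{tau} the polynomial
$$
p = \prod_{i \le j} \frac{1 - (-\omega_i \varepsilon_i z^{N_i})^l}{1 + \omega_i \varepsilon_i z^{N_i}}.
$$
The function $pS - 1$ vanishes at $0$ and is $O(10^{-l} + \varepsilon_{j+1})$. Hence $\tau_N \lesssim 10^{-\sqrt N} + \varepsilon_{j+1}^2$. Summation by parts and (i) give
$$
\sum_n |\alpha_n|^2 \phi(n) \le \phi(0)\tau_0 + \sum_{N \ge 1} (\phi(N) - \phi(N-1)) \tau_N \lesssim 1 + \sum_j \varepsilon_j^2 \phi(N_j^2) < \infty. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{gicor}]
Assume \eqref{ibr}. By Theorem~\ref{main}, \eqref{pure}, and the strong Szeg\H{o} theorem, it suffices to show that every point is a Dini point. With $f = \log w - \log|S(z)|^2$,
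$$
\K(z) \le \int P_z (e^f - 1 - f) \, dm \le \Big( \int P_z f^4 dm \Big)^{1/2} \Big( \int P_z e^{2|f|} dm \Big)^{1/2}.
$$
The Lebedev--Milin inequality $D_1 \le \G e^{\mathcal E}$ and the M\"obius invariance of $\mathcal E$ give $\int P_z e^{\pm 2f} dm \le e^{4\mathcal E}$. Apply the Sobolev embedding $H^{1/4} \subset L^4$ to $\ell \circ b_z^{-1} - \ell(z)$. Writing $dA$ for area measure, we obtain
$$
\K(z) \lesssim \int_\D |\ell'(\lambda)|^2 \big( 1 - |b_z(\lambda)|^2 \big)^{1/2} dA(\lambda).
$$
For $|z| = 1-y$ and $|\lambda| = 1-v$, the square root is $O(\sqrt{vy}/(v+y))$, and its integral against $dy/y$ is bounded. Since $\int_\D |\ell'|^2 dA = \pi \mathcal E$, the Dini condition follows.

For the converse, Theorem~\ref{mean} and \eqref{pure} show that $D_n(\mu)/\G^n$ is bounded along a subsequence. It is increasing by \eqref{toep}, so it is bounded, and \eqref{ibr} follows.
\end{proof}

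\end{document}
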